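\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\psl}{\mathrm{PSL}(2,\R)}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\wt}{\widetilde}
\newcommand{\g}{\mathfrak g}
\newcommand{\Rep}{\mathcal R}
\newcommand{\Ea}{\mathcal E_a}
\newcommand{\Mns}{\mathcal M^s_n}
\newcommand{\NH}{\mathcal{NH}^s_n}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Par}{\mathrm{Par}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{A short proof of ergodicity on the non-hyperbolic locus for type-preserving representations}}
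\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a punctured surface of genus at least two, Joshi and Ryu proved that the mapping class group acts ergodically on the classes of type-preserving $\psl$-representations that have a given sign, a given non-extremal relative Euler class, and a non-hyperbolic simple closed curve. We give a short, self-contained proof of their theorem. It uses a convex parametrization, three explicit twists and one sign inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

For a closed oriented surface of genus $g\geqslant2$, the components of the $\psl$-character variety are labelled by the Euler class $e$, with $|e|\leqslant 2g-2$ \cite{Milnor,Wood,Gol88}. The two extremal components are Teichm\"uller spaces, and Goldman conjectured that the mapping class group is ergodic on the others \cite{Gol06}.

Bowditch asked whether a non-elementary, non-Fuchsian representation must have a simple closed curve with non-hyperbolic image \cite[Question C]{Bowditch}. March\'e and Wolff linked the two problems by proving ergodicity on the set of classes that have such a curve, for $|e|<2g-2$ and $(g,e)\neq(2,0)$ \cite[Theorem 1.6]{MW}. Their criterion is the last step in the recent proofs of the conjecture for $g\geqslant3$ by Lin \cite{Lin} when $e=0$ and by Wan \cite{Wan} when $0<|e|\leqslant g-1$.

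This paper concerns a surface $\Sigma=\Sigma_{g,p}$ with $p\geqslant1$ punctures. A representation $\pi_1(\Sigma)\to\psl$ is \emph{type-preserving} if the loops around the punctures have parabolic images. It then has a relative Euler class $n\in\mathbb Z$ and a sign $s\in\{\pm1\}^p$. Write $p_\pm(s)$ for the number of entries of $s$ equal to $\pm1$. Ryu and Yang \cite{RY} showed that the components of the space of type-preserving representations correspond to the pairs with $\chi(\Sigma)+p_+(s)\leqslant n\leqslant-\chi(\Sigma)-p_-(s)$. Let $\Mns$ be the space of conjugacy classes of non-elementary (that is, Zariski-dense) type-preserving representations with invariants $(n,s)$, equipped with its symplectic measure. Let $\NH\subset\Mns$ consist of the classes for which some non-peripheral simple closed curve has non-hyperbolic image. The pure mapping class group $\MCG(\Sigma)$ preserves both sets. We give a new proof of the following result.

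\begin{theorem}[Joshi--Ryu {\cite[Theorem 1.1]{JR}}]\label{main}
Let $g\geqslant2$, $p\geqslant1$, $s\in\{\pm1\}^p$, and let $n$ be an integer with
\begin{equation}\label{range}
\chi(\Sigma)+p_+(s)<n<-\chi(\Sigma)-p_-(s).
\end{equation}
Then $\NH$ has positive measure, and $\MCG(\Sigma)$ acts ergodically on it.
\end{theorem}

So in the range \eqref{range}, a positive answer to Bowditch's question implies Goldman's conjecture. For some extremal values of $n$ the answer is negative; see Ryu \cite{Ryu}, and Yang \cite{Yang} for the four-punctured sphere.

As in \cite{MW,JR}, there are three things to prove: a connectedness statement, the local constancy of invariant functions, and the passage from a separating elliptic curve to a non-separating one. We treat them as follows.
\begin{enumerate}[(1)]
\item We follow one vector of $\R^2$ along the relator. Its successive angles and lengths parametrize a dense part of the relevant space, and the Euler class condition becomes convex. This replaces the path-lifting analysis in \cite[Section 4]{JR}.
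\item An invariant function does not depend on a handle that carries an elliptic curve. The freedom in that handle then lets us move each remaining generator separately. We need no symplectic duality and no generators for the ring of traces.
\item If all non-separating curves are hyperbolic and some separating curve is elliptic, one trace computation forces each pair of pants in a suitable decomposition to have extremal Euler class. This replaces the case analysis in \cite[Section 6]{JR}.
\end{enumerate}
We use no result of \cite{JR}, \cite{MW} or \cite{RY}. Apart from standard analysis, the outside input is the classification of surfaces and the Dehn--Nielsen--Baer theorem.

\begin{remark}
Several ideas are borrowed. Passing from a Dehn twist about an elliptic curve to a circle action goes back to Goldman \cite{Gol97} and Goldman--Xia \cite{GX}. Working with homomorphisms, and twisting along curves that leave a handle, follows Pickrell--Xia \cite{PX}. Fibering over the complement of a handle, and combining an irrational rotation with high powers of a second twist, are from \cite[Section 6]{MW}. Reducing to a pair of pants with two punctures of equal sign, and then adding up Euler classes, is the plan of \cite[Section 6]{JR}. Proposition \ref{conn} is a special case of the results of \cite{RY}, which extend \cite{Gol88}. We prove it directly; the angle count in the proof is in the spirit of \cite{Milnor,Wood}.
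\end{remark}

Section \ref{prelim} fixes notation and collects elementary lemmas. Section \ref{outline} reduces Theorem \ref{main} to three propositions, which are proved in Sections \ref{secconn}, \ref{secconst} and \ref{secfull}.

\section{Preliminaries}\label{prelim}

Put $G=\psl$, with Lie algebra $\g$ and universal cover $\wt G$. We represent elements of $G$ by matrices in $\SL$. Commutators $[A,B]=ABA^{-1}B^{-1}$ are well defined in $\SL$ and in $\wt G$.

A \emph{curve} is an essential non-peripheral simple closed curve in $\Sigma$. It is \emph{elliptic} or \emph{hyperbolic} if its image is. A \emph{standard system} is a geometric generating system of $\pi_1(\Sigma)$ with the relation
\[
[a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_p=1,
\]
where the punctures may be taken in any order. We name the sides so that $\Sigma$ lies on the left of each $c_j$. Capital letters denote images under a representation $\rho$. By the Dehn--Nielsen--Baer theorem \cite[Chapter 8]{FM}, $\MCG(\Sigma)$ is the image in $\mathrm{Out}(\pi_1(\Sigma))$ of the group $\Gamma$ of automorphisms that fix the conjugacy class of each $c_j$.

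\subsection{The relative Euler classes and the signs}

Let $E$ be the universal cover of $\R^2\setminus\{0\}$. We give it the coordinates $(\theta(v),\log|v|)\in\R^2$, with the angle $\theta$ measured clockwise. The group $\wt G$ acts on $E$, and it acts on the $\theta$-line by increasing homeomorphisms. Its center is generated by $z\colon\theta\mapsto\theta+\pi$.

A non-elliptic $M\in G$ has a unique \emph{preferred lift} $\wt M\in\wt G$ that fixes a point of the $\theta$-line. This lift fixes the angles of all eigenvectors of $M$, and moves every angle by less than $\pi$. It projects to the matrix of trace $\geqslant2$ representing $M$. Using that matrix, set
\[
q_M(e)=\det(Me,e),\qquad e\in\R^2 .
\]
If $e$ has angle $\theta$, then $q_M(e)$ has the sign of $\wt M\theta-\theta$. The form $q_M$ is indefinite when $M$ is hyperbolic. When $M$ is parabolic it is non-zero and semidefinite, and its sign is the \emph{sign} of $M$. The parabolic elements of sign $\pm1$ form the conjugacy class $\Par^{\pm1}$ of $\left(\begin{smallmatrix}1&\pm1\\0&1\end{smallmatrix}\right)$.

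Define $\tau(z^m\wt M)=m$. This is the translation number, so it is locally constant on the set of non-elliptic elements of $\wt G$. Let $\Hyp_m$ be the open set of hyperbolic elements with $\tau=m$.

A representation has \emph{sign} $s$ if $C_j\in\Par^{s_j}$ for all $j$. It has \emph{relative Euler class} $n$ if
\begin{equation}\label{rel}
[A_1,B_1]\cdots[A_g,B_g]\,\wt C_1\cdots\wt C_p=z^n .
\end{equation}
The same formula defines $e(S)$ for any subsurface $S$ whose boundary curves are non-elliptic. Since $\pi_1(\Sigma)$ is free, $\rho$ lifts to a homomorphism $\wt\rho$ into $\wt G$. Then $e(S)=-\sum_c\tau(\wt\rho(c))$, where $c$ runs over the boundary curves and punctures of $S$, oriented with $S$ on the left. Hence $e$ is independent of the standard system, and is additive under cutting along non-elliptic curves. Conjugation by an orientation-reversing isometry changes $(n,s)$ into $(-n,-s)$.

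\subsection{Generic representations}

Fix a standard system, and abbreviate $a=a_1$, $b=b_1$. We write $\rho=(A,B,\omega)$, where
\[
\omega=(A_2,B_2,\dots,A_g,B_g,C_1,\dots,C_p)\in X:=G^{2g-2}\times\prod_j\Par^{s_j}.
\]
The space $X$ is a connected analytic manifold, so a non-zero analytic function on it vanishes only on a null set. Put
\[
\mu(\omega)=[A_2,B_2]\cdots[A_g,B_g]\,\wt C_1\cdots\wt C_p\in\wt G,
\]
and let $\Rep$ be the set of non-elementary solutions of $[A,B]\,\mu(\omega)=z^n$. A solution whose image contains an elliptic element is automatically non-elementary, because the image also contains a parabolic one.

The next lemma is standard; compare \cite{Gol84}.

\begin{lemma}\label{subm}
Consider a product whose factors involve disjoint sets of variables. Suppose that each factor is either a commutator of two variables in $G$, or one variable ranging over a conjugacy class. Then the product map is a submersion wherever the variables do not all commute.
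\end{lemma}

\begin{proof}
Trivialize $TG$ by right translations. The differential of a factor $C$ has image $(1-\Ad C)\g$. That of a factor $[A,B]$ has image $\Ad(AB)\big((1-\Ad A^{-1})\g+(1-\Ad B^{-1})\g\big)$. In both cases, the orthogonal complement for the trace form consists of the vectors fixed by the variables of the factor. For the product, these images are moved by $\Ad$ of the preceding factors and then added. By induction from the left, a vector orthogonal to the sum is fixed by all the variables. But a non-zero vector of $\g$ has an abelian stabilizer in $G$.
\end{proof}

Thus $\Rep$ is a manifold of dimension $6g+2p-3$. The symplectic measure has a smooth positive density, so a subset of $\Mns=\Rep/G$ is null exactly when its preimage in $\Rep$ is Lebesgue null. The lemma also has the following consequence. If some consecutive factors of \eqref{rel} define a submersion at $\rho$, then the map on $\Rep$ that forgets their variables is a submersion at $\rho$.

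Call $\rho\in\Rep$ \emph{generic} if
\begin{enumerate}[(G1)]
\item every curve is hyperbolic or elliptic of infinite order, and
\item $\rho$ is non-abelian on every pair of pants that is bounded by three curves and has connected complement.
\end{enumerate}

\begin{lemma}\label{generic}
Almost every $\rho\in\Rep$ is generic.
\end{lemma}

\begin{proof}
There are countably many curves and pairs of pants. So we may treat one at a time, in a standard system adapted to it.

The tuples $(A,B,\omega)$ in which all coordinates of $\omega$ commute with $C_1$ form a set of dimension at most $6+2+(2g-2)+(p-1)$. This is less than $\dim\Rep$, because $4g+p>8$. Hence $\rho\mapsto(A,B)$ is a submersion almost everywhere. This gives (G1) for non-separating curves. It also shows that $A$ and $B$ almost never commute, so $\rho\mapsto\omega$ is a submersion almost everywhere.

Given a separating curve, put the first handle on a side of positive genus. The curve is then represented by a subword $[a_i,b_i]\cdots[a_g,b_g]c_1\cdots c_j$ of $\mu$ that contains a commutator or at least two peripheral letters. By Lemma \ref{subm}, its squared trace is non-constant on $X$. So it almost never lies in the countable set $4\cos^2(\pi\mathbb Q)$, and (G1) follows.

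In (G2) we may assume that the pair of pants has fundamental group $\langle b_1,a_2\rangle$. By (G1), the adjacent factors $B_gA_g^{-1}B_g^{-1}$ and $C_1$ almost never commute. As $B_g$ and $C_1$ vary, these factors move freely in their conjugacy classes. So forgetting $B_g$ and $C_1$ is a submersion almost everywhere, and $B_1$ and $A_2$ almost never commute.
\end{proof}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{ell}
Let $A$ be elliptic, let $K$ be its centralizer (a circle), and let $M\in G$.
\begin{enumerate}[(1)]
\item If $M\notin K$, then $[A,M]\in\Hyp_0$. In particular $\tr[A,M]>2$.
\item The function $k\mapsto|\tr(kM)|$ on $K$ has a zero, and takes each value finitely often.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $A$ is a rotation matrix of angle $\phi$. Then
\[
\tr[A,M]=2+\Big(\sum M_{ij}^2-2\Big)\sin^2\phi ,
\]
which is at least $2$, with equality only for $M\in K$. So $[A,M]$ is never elliptic, and $\tau([A,M])=0$ because $G$ is connected. For (2), the trace has the form $x\cos t+y\sin t$ with $x^2+y^2=\sum M_{ij}^2+2>0$.
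\end{proof}

We say that a smooth vector field $V$ \emph{kills} a bounded measurable function $f$ if $Vf=0$ in the sense of distributions. This is a local property. It is preserved by linear combinations with smooth coefficients.

\begin{lemma}\label{descent}
Let $\varphi\colon M\to N$ be a surjective submersion with connected fibers, and let $f\in L^\infty(M)$.
\begin{enumerate}[(1)]
\item Suppose that near every point $\ker d\varphi$ has a frame of vector fields that kill $f$. Then $f=F\circ\varphi$ almost everywhere, for some $F\in L^\infty(N)$.
\item Suppose that $f=F\circ\varphi$ and that $V$ kills $f$ on an open set $U$. Then $d\varphi(V\circ\sigma)$ kills $F$, for every smooth local section $\sigma$ with values in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use charts $(x,y)$ in which $\varphi(x,y)=x$. In (1), the $y$-derivatives of $f$ vanish, so in each chart $f$ is a function of $x$. Countably many charts cover $M$. So on almost every fiber $f$ is essentially locally constant, hence essentially constant.

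In (2), we may assume that $\sigma(x)=(x,0)$. The hypothesis reads $\sum_iV_i(x,y)\,\partial_iF(x)=0$, where the $V_i$ are the $x$-components of $V$. Pairing with a test function of $x$ gives a continuous function of $y$ that vanishes as a distribution. It therefore vanishes at $y=0$.
\end{proof}

\section{Outline of the proof of Theorem \ref{main}}\label{outline}

Define the open sets
\[
\Ea=\{\rho\in\Rep : A\text{ is elliptic and }AB\neq BA\},\qquad
\Omega=\mu^{-1}(\Hyp_n)\subset X .
\]

\begin{proposition}\label{conn}
The set $\Omega$ is non-empty if and only if \eqref{range} holds. In that case it is connected.
\end{proposition}

\begin{proposition}\label{const}
Assume \eqref{range}. Then $\Ea$ is non-empty, and every bounded $\Gamma$-invariant Borel function on $\Rep$ is almost everywhere constant on $\Ea$.
\end{proposition}

\begin{proposition}\label{full}
Assume \eqref{range}. If a generic $\rho\in\Rep$ has an elliptic curve, then it has a non-separating elliptic curve.
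\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\MCG(\Sigma)$ is transitive on non-separating curves. Also $AB\neq BA$ for generic $\rho$, since $[a,b]$ is a curve. By Lemma \ref{generic} and Proposition \ref{full}, the preimage of $\NH$ in $\Rep$ therefore equals $\bigcup_{\phi\in\Gamma}\phi(\Ea)$ up to a null set. In particular, it has positive measure.

As $\Gamma$ is countable, an invariant measurable subset of $\NH$ agrees with a strictly invariant Borel set up to a null set. Let $f$ be the indicator function of the preimage of that set. By Proposition \ref{const}, $f$ is almost everywhere equal to a constant on $\Ea$. By invariance, it is almost everywhere equal to the same constant on each $\phi(\Ea)$.
\end{proof}

\section{Non-emptiness criterion and connectedness of $\Omega$}\label{secconn}

For $M\in\wt G$ and $v\in E$, the \emph{displacement} of $v$ under $M$ is the vector
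\[
\big(\theta(Mv)-\theta(v),\ \log|Mv|-\log|v|\big)\in\R^2 .
\]
An element lies in $\Hyp_n$ if and only if it displaces some $v$ by a vector in $\{n\pi\}\times(0,\infty)$. Such a $v$ is an eigenvector. We first parametrize the two kinds of factors of $\mu$ in terms of their action on a given $v\in E$.

\medskip
\noindent\emph{Parabolic factors.}
Call $C\in\Par^{\pm1}$ \emph{regular at $v$} if it does not preserve the line of $v$. A matrix of trace $2$ and determinant $1$ is determined by its first column, provided the lower entry of that column is non-zero. The column is otherwise arbitrary. Hence the elements regular at $v$ are parametrized by the displacement of $v$ under $\wt C$, which ranges over $\pm(0,\pi)\times\R$.

\medskip
\noindent\emph{Commutator factors.}
Given a pair $(A,B)$, put $u=(BA)^{-1}v$, so that $v=BAu$ and $[A,B]v=ABu$. Call the pair \emph{regular at $v$} if neither $A$ nor $B$ preserves the line of $u$. In that case, choose the lifts of $A$ and $B$ for which
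\[
\alpha=\theta(Au)-\theta(u),\qquad \beta=\theta(Bu)-\theta(u)
\]
lie in $(0,\pi)$. By monotonicity,
\[
\alpha'=\theta(BAu)-\theta(Bu),\qquad \beta'=\theta(ABu)-\theta(Au)
\]
also lie in $(0,\pi)$. Write $|Au|=e^x|u|$ and $|Bu|=e^y|u|$.

For a given $u$, each value of $(\alpha,\beta,\alpha',\beta',x,y)\in(0,\pi)^4\times\R^2$ comes from exactly one pair. Indeed, these data prescribe $Au$ and $Bu$. Then $A$ is the unique unimodular matrix that takes the prescribed value at $u$ and sends $Bu$ to the prescribed ray, and likewise for $B$. Since $A$ and $B$ preserve area,
\[
|ABu|=e^{y-x}\,\frac{\sin\beta}{\sin\beta'}\,|u|,\qquad
|BAu|=e^{x-y}\,\frac{\sin\alpha}{\sin\alpha'}\,|u| .
\]
So $u$ can be recovered from $v=BAu$ and the six parameters. Moreover, we may replace the parameter $y$ by $t=\log(|ABu|/|BAu|)$. The pairs regular at $v$ are now parametrized by $(\alpha,\beta,\alpha',\beta',x,t)\in(0,\pi)^4\times\R^2$, and the displacement of $v$ under $[A,B]$ is
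\[
(\alpha+\beta'-\beta-\alpha',\ t).
\]
Both parametrizations are jointly continuous in $v$ and the parameters.

\begin{proof}[Proof of Proposition \ref{conn}]
Apply the factors of $\mu(\omega)$ to $v$ one at a time, from right to left. Call $(\omega,v)$ \emph{regular} if each factor is regular at the vector to which it is applied. The regular pairs are continuously parametrized by $E\times\Delta$, where $\Delta$ is a product of open intervals. The displacement of $v$ under $\mu(\omega)$ is a \emph{linear} function on $\Delta$, with image
\[
\big(-(2g-2+p_-(s))\pi,\ (2g-2+p_+(s))\pi\big)\times\R .
\]
So the preimage of $\{n\pi\}\times(0,\infty)$ in $\Delta$ is convex, and it is non-empty exactly when \eqref{range} holds. The corresponding points $\omega$ form a connected subset $\Omega^\circ\subset\Omega$. It remains to show that $\Omega^\circ$ is dense in $\Omega$.

If $\omega\in\Omega\setminus\Omega^\circ$, then $\mu(\omega)$ shares an eigenvector with $W^{-1}MW$, where $M$ is a coordinate of $\omega$ and $W$ is one of finitely many words. Thus $\omega$ is a zero of one of finitely many analytic functions $\tr[\mu,W^{-1}MW]-2$ on $X$. We exhibit a point $\omega_0$ at which none of them vanishes.

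For $A_2=\diag(\lambda,\lambda^{-1})$ we have $\tr[A_2,B_2]=2-(B_2)_{12}(B_2)_{21}(\lambda-\lambda^{-1})^2$. So we can choose hyperbolic $A_2,B_2$ with elliptic commutator. Choose the other coordinates of $\omega_0$ hyperbolic or parabolic, and close to the identity. Then $\mu(\omega_0)$ is elliptic and commutes with no conjugate of a coordinate. By Lemma \ref{ell}(1), all the functions are positive at $\omega_0$. Hence $\Omega\setminus\Omega^\circ$ has empty interior.
\end{proof}

\section{Invariant functions are constant on $\Ea$}\label{secconst}

In this section we prove Proposition \ref{const}. Let $f$ be a bounded $\Gamma$-invariant Borel function on $\Rep$.

\subsection{Three twists}

Choose one coordinate of $X$. Let $G$ act on it transitively, leaving the other coordinates fixed, according to the following table. We write $k\star\omega$ for this action.
\[
\begin{array}{c|c|c}
\text{coordinate}&\text{action of }k&\text{subword }Y\text{ of }\mu\\ \hline
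A_i&A_i\mapsto kA_i&A_iB_iA_i^{-1}\\
B_i&B_i\mapsto kB_i&B_iA_i^{-1}B_i^{-1}\\
C_j&C_j\mapsto kC_jk^{-1}&C_j
\end{array}
\]
In each case $\mu=W_1YW_2$, and the action conjugates $Y$ by $k$ while fixing $W_1$ and $W_2$.

Each of the following moves $\Phi_k$ is defined for $k$ commuting with the indicated element $D$:
\begin{enumerate}[(T1)]
\item $D=A$, and $\Phi_k(A,B,\omega)=(A,Bk,\omega)$;
\item $D=B$, and $\Phi_k(A,B,\omega)=(Ak,B,\omega)$;
\item $D=W_1^{-1}B^{-1}W_1Y$, and $\Phi_k(A,B,\omega)=(Al^{-1},\,lBl^{-1},\,k\star\omega)$, where $l=W_1kW_1^{-1}$.
\end{enumerate}
Each move preserves $D$ and the relator. For (T3), write the relator as $ABA^{-1}\cdot W_1\cdot D\cdot W_2$. The move fixes $ABA^{-1}$, $W_1$ and $W_2$, and it sends $D$ to $kDk^{-1}=D$. We also have $\Phi_{k'}\Phi_k=\Phi_{k'k}$. With $k=D^{\pm1}$, the same formulas define mutually inverse automorphisms of $\pi_1(\Sigma)$ that belong to $\Gamma$; they are Dehn twists. Thus $f\circ\Phi_D=f$.

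Where $D$ is elliptic, letting $k$ be the rotation of angle $t$ about the fixed point of $D$ defines a smooth circle action $\Phi_t$. Let $D^\circ$ be the traceless part of $D$, with the sign of the matrix $D$ chosen continuously. The vector field
\[
V_D=\tfrac{d}{dt}\big|_{t=0}\Phi_{\exp(tD^\circ)}
\]
is a smooth multiple of the generator of this circle action.

\begin{lemma}\label{twist}
In each of the three cases, $V_D$ kills $f$ on $U=\{\rho\in\Ea: D\text{ is elliptic}\}$. Moreover, every orbit of the circle action \emph{(T1)} on $\Ea$ meets $U$.
\end{lemma}

\begin{proof}
In cases (T2) and (T3), apply Lemma \ref{ell}(2) along the circles $B\mapsto Bk$ of (T1). It shows that each circle meets $U$, and that $D$ has finite order at only countably many points of each circle. So $D$ has infinite order for almost every $\rho\in U$. In case (T1) this follows from Lemma \ref{generic}.

For such $\rho$, the function $t\mapsto f(\Phi_t\rho)$ is invariant under an irrational rotation, so it is almost everywhere constant. By Fubini's theorem, the continuous map $t\mapsto f\circ\Phi_t\in L^1_{\mathrm{loc}}(U)$ is constant. Now differentiate at $t=0$.
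\end{proof}

\subsection{Forgetting the first handle}

\begin{lemma}\label{handle}
The map $r(\rho)=\omega$ is a surjective submersion $\Ea\to\Omega$ with connected fibers. There is $F\in L^\infty(\Omega)$ such that $f=F\circ r$ almost everywhere on $\Ea$.
\end{lemma}

\begin{proof}
By Lemmas \ref{ell}(1) and \ref{subm}, $r$ is a submersion into $\Omega$. The fiber over $\omega\in\Omega$ consists of the pairs $(A,B)$ with $A$ elliptic and
\[
[A,B]=H:=z^n\mu(\omega)^{-1}\in\Hyp_0 .
\]
By Lemma \ref{ell}(1), it suffices to solve this equation in $\SL$, where it reads $BAB^{-1}=H^{-1}A$.

Conjugate so that $H=\diag(\lambda,\lambda^{-1})$ with $\lambda>1$, and represent $A$ by the matrix with $A_{12}>0$. Elliptic matrices with positive upper right entries are conjugate in $\SL$ exactly when their traces agree. So a solution $B$ exists if and only if $A_{11}=\lambda A_{22}$, and then the solutions form one orbit of (T1). The possible $A$ are parametrized by $A_{12}>0$ and $|A_{22}|<2/(1+\lambda)$. Hence the fiber is a circle bundle over a non-empty connected surface.

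Let $\mathcal N$ be the quotient of $\Ea$ by the free circle action (T1). Its points are pairs $(A,\omega)$, and the fibers of $\mathcal N\to\Omega$ are the surfaces just described. By Lemmas \ref{twist} and \ref{descent}(1), $f$ descends to a function $f_1$ on $\mathcal N$.

By Lemma \ref{twist}, above any $(A,\omega)\in\mathcal N$ there are two distinct points at which $B$ is elliptic. Call the two values $B$ and $Bk$. Their traceless parts are linearly independent. Otherwise $B$ would commute with $k\neq1$, and hence with $A$. The field $V_B$ of (T2) fixes $\omega$ and moves $A$ with velocity $AB^\circ$. Apply Lemma \ref{descent}(2) to local sections through the two points. This gives two vector fields near $(A,\omega)$ that kill $f_1$ and frame the fibers of $\mathcal N\to\Omega$. By Lemma \ref{descent}(1), $f_1$ descends to $\Omega$.
\end{proof}

\subsection{Proof of Proposition \ref{const}}

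Proposition \ref{conn} and Lemma \ref{handle} show that $\Ea\neq\emptyset$. Fix a coordinate of $X$. For $\xi\in\g$, let $\hat\xi$ be the vector field on $X$ generated by $\xi$ under the action $\star$. We claim that every $\hat\xi$ kills $F$. As the coordinate and $\xi$ vary, these fields span $TX$. Since $\Omega$ is connected, the claim implies that $F$ is constant, which proves the proposition.

Consider the analytic function
\[
h=\tr^2(W_1W_2)-\tr^2(Y)
\]
on $X$. It is invariant under $\star$, and it is not identically zero. Indeed, if $Y=C_j$, then $W_1W_2$ is elliptic at the point $\omega_0$ of Section \ref{secconn}, so $h(\omega_0)\neq0$. In the other two cases, make all handle coordinates trivial except the one that is conjugated in $Y$. Then $Y$ is arbitrary and $W_1W_2=Y^{-1}C$, where $C=C_1\cdots C_p$. We can choose $C\neq1$, and then $Y$ with $\tr Y=0\neq\tr(Y^{-1}C)$.

Let $\omega\in\Omega$ with $h(\omega)\neq0$, and let $S$ be the set of points of $r^{-1}(\omega)$ at which the element $D$ of (T3) is elliptic. We show that the vectors $D^\circ$ at the points of $S$ span $\g$.

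Diagonalize $H=[A,B]$ as above. Since $HB=ABA^{-1}$, every $B^{-1}$ in the fiber lies in the three-dimensional space of matrices
\[
\Pi=\{M:\tr\big(M(H^{-1}-I)\big)=0\}.
\]
By Lemma \ref{twist}, $S$ contains an arc of a circle $B\mapsto Bk$. Each entry of $Bk$ vanishes at only finitely many $k$. So $S$ contains a point at which no entry of $B$ vanishes. Conjugating $(A,B)$ by $\diag(t,t^{-1})$, with $t$ near $1$, keeps this point in $S$. It fixes the diagonal of $B^{-1}$ and multiplies the other two entries by $t^{2}$ and $t^{-2}$. Hence the matrices $B^{-1}$ at the points of $S$ span $\Pi$.

Now suppose that $\eta\in\g$ is orthogonal to all these $D^\circ$. Then
\[
0=\tr(\eta D)=\tr\big(B^{-1}\cdot W_1Y\eta W_1^{-1}\big)\quad\text{on }S,
\]
so $W_1Y\eta W_1^{-1}=c\,(H^{-1}-I)$ for some $c\in\R$. Since $H^{-1}=\pm W_1YW_2$, this gives
\[
\eta=c\,(\pm W_2W_1-Y^{-1}).
\]
As $\tr\eta=0$ and $h(\omega)\neq0$, we get $c=0$. So the vectors $D^\circ$ span $\g$.

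The map $r$ sends the vector $V_D$ of (T3) to $\widehat{D^\circ}$. Choose three points of $S$ at which the $D^\circ$ form a basis of $\g$, and apply Lemmas \ref{twist} and \ref{descent}(2) to local sections through them. We obtain three fields near $\omega$ that kill $F$, and every $\hat\xi$ is a combination of them with smooth coefficients. Thus $\hat\xi$ kills $F$ on $\{h\neq0\}$.

Finally, let $\psi_m\colon\R\to[0,1]$ be smooth functions that vanish near $0$ and tend to $1$ on $\R\setminus\{0\}$. Since $\hat\xi h=0$, the field $\hat\xi$ kills $\psi_m(h)F$ on all of $\Omega$. These functions converge to $F$ boundedly and almost everywhere. Hence $\hat\xi$ kills $F$, as claimed.\qed

\section{From a separating elliptic curve to a non-separating one}\label{secfull}

In this section we prove Proposition \ref{full}. Let $\rho$ be generic. Suppose that some curve is elliptic, but that all non-separating curves are hyperbolic. We will show that \eqref{range} fails.

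An elliptic curve $\gamma$ is separating. One of its sides, $\Sigma_1$, has positive genus and is not a one-holed torus: take the side of genus $g$ if there is one, and otherwise a side containing a puncture. Among all such pairs $(\gamma,\Sigma_1)$, choose one whose other side $\Sigma_2$ has the smallest $|\chi|$. Then every curve in $\Sigma_2$ other than $\gamma$ is hyperbolic.

Put the base point on $\gamma$. A \emph{lasso} is a loop that follows an embedded arc to an oriented curve or to a small circle around a puncture, goes around it once, and returns along the arc. We require the arc to meet the curve or circle only at its endpoint, and from the left. A lasso around a puncture is conjugate to the corresponding $c_j$. In this section, non-elliptic elements are represented by matrices of trace $\geqslant2$.

\begin{lemma}\label{key}
Let $u$ be a lasso in $\Sigma_1$ around a non-separating curve $\alpha$. Let $v$ be a lasso in $\Sigma_2$ with non-elliptic image.
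\begin{enumerate}[(1)]
\item The element $\wt U\wt V$ is non-elliptic, and $\tau(\wt U\wt V)=0$.
\item Suppose that the arc of $u$ crosses exactly once a non-separating curve $\beta\subset\Sigma_1$ disjoint from $\alpha$. Let $y$ be the loop that follows the arc to $\beta$, goes around $\beta$ and returns. Then
\[
q_U(e)\,q_V(e')\leqslant0
\]
for every eigenvector $e$ of $Y$ and every $e'\in\R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The loop $uv$ is freely homotopic to the band sum of $\alpha$ with a simple loop in $\Sigma_2$. This is a simple closed curve. It is non-separating, because its class in the homology of the closed-up surface has a non-zero component in $\Sigma_1$. Its images $u\gamma^mv\gamma^{-m}$ under Dehn twists about $\gamma$ are therefore hyperbolic.

By (G1), the powers of $\rho(\gamma)$ are dense in its centralizer $K$. So $UkVk^{-1}$ is non-elliptic for all $k\in K$. The group $K$ is transitive on lines, so for some $k$ the elements $U$ and $kVk^{-1}$ share an eigenvector. For that $k$ we have $\tau(\wt Uk\wt Vk^{-1})=0$. By continuity the same holds for all $k\in K$. This proves (1), and shows that
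\begin{equation}\label{trace}
\tr(UkVk^{-1})\geqslant2\qquad(k\in K).
\end{equation}

For (2), the loops $y^muy^{-m}$ are the images of $u$ under Dehn twists about $\beta$. They are again lassos around $\alpha$, so \eqref{trace} applies to them. Conjugate in $G$ so that $Y=\diag(\lambda,\lambda^{-1})$ with $\lambda>1$, and put $V'=kVk^{-1}$. For all $m\in\mathbb Z$,
\[
U_{11}V'_{11}+U_{22}V'_{22}+\lambda^{2m}\,U_{12}V'_{21}+\lambda^{-2m}\,U_{21}V'_{12}\geqslant2 .
\]
Letting $m\to\pm\infty$ gives $U_{12}V'_{21}\geqslant0$ and $U_{21}V'_{12}\geqslant0$. For the standard basis, $q_M(e_1)=-M_{21}$ and $q_M(e_2)=M_{12}$. Hence
\[
q_U(e_2)\,q_V(k^{-1}e_1)\leqslant0,\qquad q_U(e_1)\,q_V(k^{-1}e_2)\leqslant0 .
\]
As $k$ varies, $k^{-1}e_1$ and $k^{-1}e_2$ each run through all directions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{full}]
\emph{A pants decomposition.}
Let $\Sigma_1$ have genus $g_1$ and $m$ ends, counting $\gamma$ and the punctures. Take a cycle with $m+2g_1-2\geqslant2$ vertices. Attach a free edge to $m$ of the vertices, and join the others in pairs by chords. This is the dual graph of a pants decomposition of $\Sigma_1$ with the following properties. All cutting curves are non-separating, hence hyperbolic. Each pair of pants contains at most one end, and has connected complement in $\Sigma_1$. Let $P_0$ be the pair of pants adjacent to $\gamma$. There is at least one other.

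Let $P\neq P_0$ be one of the pairs of pants, and let $\beta$ be a cutting curve in its boundary. Join the base point to $\beta$ by an arc in $\Sigma_1$ outside $P$. Extending this arc inside $P$, we obtain lassos $u,u'$ around the other two ends of $P$, and a loop $y$ around $\beta$, with $uu'y=1$. At most one of $u,u'$ surrounds a puncture. Lemma \ref{key}(2) applies to each one that does not.

The restriction of $\rho$ to $P$ is non-abelian. If $P$ has no puncture this is (G2), and otherwise it holds because $Y$ is hyperbolic. So neither $U$ nor $U'$ commutes with $Y$. Hence each of $q_U$ and $q_{U'}$ is non-zero at some eigenvector of $Y$.

\smallskip
\emph{The side $\Sigma_2$.}
Applying Lemma \ref{key}(2) to one such $P$, we see that the forms $q_V$, for all lassos $v$ in $\Sigma_2$ with non-elliptic image, are semidefinite of one common sign. In particular, $\Sigma_2$ contains no hyperbolic curve, and thus no curve other than $\gamma$. So $\Sigma_2$ is a pair of pants with two punctures, and these have the same sign. Condition \eqref{range} is unchanged by $(n,s)\mapsto(-n,-s)$. After conjugating by an orientation-reversing isometry, we may therefore assume that both punctures are negative.

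Choose lassos $u_1,u_2$ around the two cutting curves of $P_0$, and lassos $v_1,v_2$ around the punctures of $\Sigma_2$, with $u_1u_2v_1v_2=1$. Then
\[
z^{e(P_0\cup\Sigma_2)}=(\wt U_2\wt V_1)(\wt V_2\wt U_1).
\]
The two factors have $\tau=0$ by Lemma \ref{key}(1). So they are the preferred lifts of two mutually inverse elements, and $e(P_0\cup\Sigma_2)=0$.

\smallskip
\emph{The other pairs of pants.}
Let $P\neq P_0$, and let $\theta$ be the angle of an eigenvector of $Y$. From $\wt U\wt U'\wt Y=z^{e(P)}$ we get
\[
\wt U\wt U'\theta=\theta+e(P)\,\pi .
\]
Let $M$ be $U$ or $U'$. If its lasso surrounds a curve, then $\wt M\theta\geqslant\theta$ by Lemma \ref{key}(2), since the punctures of $\Sigma_2$ are negative. The same inequality holds if the lasso surrounds a positive puncture. If it surrounds a negative puncture, we still have $\wt M\theta>\theta-\pi$.

Suppose that $P$ has no negative puncture. Choose the eigenvector so that $\wt U\theta>\theta$. Then $\wt U\wt U'\theta\geqslant\wt U\theta>\theta$, so $e(P)\geqslant1$. If instead $P$ has a negative puncture, monotonicity gives $\wt U\wt U'\theta>\theta-\pi$, so $e(P)\geqslant0$.

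There are $-\chi(\Sigma)-2$ pairs of pants $P\neq P_0$ in $\Sigma_1$, and $p_-(s)-2$ of them have a negative puncture. By additivity,
\[
n\geqslant\big(-\chi(\Sigma)-2\big)-\big(p_-(s)-2\big)=-\chi(\Sigma)-p_-(s).
\]
This contradicts \eqref{range}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bowditch} B. H. Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. (3) 77 (1998), 697--736.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Gol84} W. M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984), 200--225.

\bibitem{Gol88} W. M. Goldman, \emph{Topological components of spaces of representations}, Invent. Math. 93 (1988), 557--607.

\bibitem{Gol97} W. M. Goldman, \emph{Ergodic theory on moduli spaces}, Ann. of Math. (2) 146 (1997), 475--507.

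\bibitem{Gol06} W. M. Goldman, \emph{Mapping class group dynamics on surface group representations}, in: Problems on mapping class groups and related topics, Proc. Sympos. Pure Math. 74, Amer. Math. Soc., 2006, 189--214.

\bibitem{GX} W. M. Goldman and E. Z. Xia, \emph{Ergodicity of mapping class group actions on $\mathrm{SU}(2)$-character varieties}, in: Geometry, rigidity, and group actions, University of Chicago Press, 2011, 591--608.

\bibitem{JR} V. Joshi and I. Ryu, \emph{From Bowditch's question to Goldman's conjecture for type-preserving representations}, arXiv:2609.02065.

\bibitem{Lin} Y. Lin, \emph{Goldman's ergodicity conjecture and branched developing maps}, arXiv:2611.20374.

\bibitem{MW} J. March\'e and M. Wolff, \emph{The modular action on $\mathrm{PSL}_2(\R)$-characters in genus 2}, Duke Math. J. 165 (2016), 371--412.

\bibitem{Milnor} J. Milnor, \emph{On the existence of a connection with curvature zero}, Comment. Math. Helv. 32 (1958), 215--223.

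\bibitem{PX} D. Pickrell and E. Z. Xia, \emph{Ergodicity of mapping class group actions on representation varieties, I. Closed surfaces}, Comment. Math. Helv. 77 (2002), 339--362.

\bibitem{Ryu} I. Ryu, \emph{On totally hyperbolic non-Fuchsian type-preserving representations}, arXiv:2511.13989.

\bibitem{RY} I. Ryu and T. Yang, \emph{Connected components of the space of type-preserving representations}, arXiv:2507.07391.

\bibitem{Wan} X. Wan, \emph{Ergodicity of the mapping class group action on components with small nonzero Euler number}, arXiv:2611.34353.

\bibitem{Wood} J. W. Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. 46 (1971), 257--273.

\bibitem{Yang} T. Yang, \emph{On type-preserving representations of the four-punctured sphere group}, Geom. Topol. 20 (2016), 1213--1255.

\end{thebibliography}

\end{document}
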